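\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremL}{Theorem L}
\newtheorem*{theoremRZ}{Theorem RZ}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\oB}{\overline{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\INt}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spa}{span}

\title[Sets with positive reach in arbitrary dimension]{The local structure of sets with positive reach in arbitrary dimension}
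\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, up to $C^{1,1}$-diffeomorphisms, the germs of sets with positive reach of any dimension and at any point. They are the germs of ``towers'', which are built from convex bodies by a recursion of finite depth. When the dimension of the set exceeds that of the tangent cone by at most one, we obtain an explicit normal form; its two-dimensional case is a theorem of Rataj and Zaj\'\i\v cek. As applications we answer two questions of Lytchak: we describe all germs of three-dimensional sets with positive reach up to homeomorphism, and we recognize topological manifolds with boundary by their tangent cones. We also show that, for $m\geq3$, an $m$-dimensional set with positive reach need not embed locally into $\R^m$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{reach} of a closed set $A\subset\R^d$ is the supremum of all $r$ such that every point at distance less than $r$ from $A$ has only one nearest point in $A$. The class of sets with positive reach goes back to Federer \cite{Fed59} and contains all closed convex sets and all compact $C^{1,1}$ submanifolds. The tangent cones $\Tan(A,a)$ of such a set are convex, and we write $T_k(A)$ for the set of $a\in A$ with $\dim\Tan(A,a)=k$.

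We ask what $A$ looks like near a point of $T_k(A)$. The difficulty depends on the gap between $k$ and $\dim A$. If there is no gap, the answer is given by \cite[Theorem~1.2]{Ly24}.

\begin{theoremL}[Lytchak]
If $A\subset\R^d$ has positive reach, $\dim A=k\geq1$ and $a\in T_k(A)$, then a $C^{1,1}$-diffeomorphism maps some convex body of $\R^k\subset\R^d$ onto a neighbourhood of $a$ in $A$.
\end{theoremL}

The first case with a gap was settled in \cite{RZ17} for $d=2$ and in \cite[Theorem~1.3]{RZ25} for $d\geq3$. A \emph{B-set} is a set $\{(x,y)\in I\times\R:\psi(x)\leq y\leq\vf(x)\}$, where $I$ is $[0,r]$ or $[-r,r]$, and $\vf$ and $-\psi$ are nonnegative Lipschitz semiconcave functions which vanish at $0$ together with their derivatives. A \emph{multirotation} of a B-set $B\subset\R^2\subset\R^d$ turns the parts of $B$ lying over the components of $\R\setminus T_1(B)$ about the first axis, independently of each other.

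\begin{theoremRZ}[Rataj, Zaj\'\i\v cek]
Let $d\geq 3$. Up to $C^{1,1}$-diffeomorphisms, the germs of sets $A\subset\R^d$ with positive reach and $\dim A\leq2$ at points of $T_1(A)$ are exactly the germs of multirotated B-sets at the origin.
\end{theoremRZ}

We know of no characterization in any other case, and both \cite{Ly24} and \cite{RZ25} express doubts that the general problem is tractable. Our main result covers all values of $k$, $\dim A$ and $d$.

For $0\leq j\leq d$ we write points of $\R^d=\R^j\times\R^{d-j}$ as $p=(x,y)$ and put $\pi_jp=x$, $\pi_j^\perp p=y$. For $E\subset\R^d$ and $V\subset\R^j$ let
$$E_x:=\{y:(x,y)\in E\},\qquad E|V:=E\cap\pi_j^{-1}(V).$$
A \emph{$c$-chart over $\R^j$} is a diffeomorphism $\Phi$ of $\R^d$ onto itself such that $\pi_j\circ\Phi=\pi_j$ and $\Phi$, $\Phi^{-1}$, $D\Phi$, $D\Phi^{-1}$ are $c$-Lipschitz. The next definition proceeds by downward induction on $j$.

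\begin{definition}[towers]\label{tower}
Let $1\leq j\leq m\leq d$ and $c\geq1$. A compact set $E\subset\R^d$ is a \emph{$c$-tower of type $(j,m)$} if its \emph{base} $K:=\pi_j(E)$ is a convex body in $\R^j$, $E|\INt K$ is dense in $E$, and there is a closed, possibly empty, \emph{pinching set} $C\subset K$ with the following properties.
\begin{enumerate}
\item[(T1)] $|y|\leq c|x-x_0|^2$ whenever $(x,y)\in E$ and $x_0\in C$.
\item[(T2)] If $j=m$, then $C=K$. If $j<m$, then each point of $\INt K\setminus C$ is the centre of a closed ball $V\subset\INt K$ such that some $c$-chart over $\R^j$ maps $E|V$ onto a $c$-tower of type $(j+1,m)$.
\end{enumerate}
A \emph{tower} is a $c$-tower for some $c$. It is \emph{pinched at the origin} if $0\in C$.
\end{definition}

Thus a tower of type $(m,m)$ is just a convex body in $\R^m$, and a tower of type $(k,m)$ is resolved into convex bodies in at most $m-k$ steps.

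\begin{theorem}\label{main}
Let $1\leq k\leq m\leq d$, let $A\subset\R^d$ have positive reach, $\dim A\leq m$ and $a\in T_k(A)$. Then there are a tower $E$ of type $(k,m)$ pinched at the origin and a $C^{1,1}$-diffeomorphism $\Phi$ of $\R^d$ such that $\Phi(0)=a$ and $\Phi(E)$ is a neighbourhood of $a$ in $A$.

Conversely, for any such $E$ and $\Phi$, the set $\Phi(E)$ coincides near $a=\Phi(0)$ with a set $A$ of positive reach for which $\dim A\leq m$ and $a\in T_k(A)$.
\end{theorem}

The case $m=k$ is Theorem~L. For $m=k+1$ we can replace all the charts by a single diffeomorphism. Below, $G(n,1)$ is the space of lines through the origin of $\R^n$, and a function $\vf$ is \emph{$c$-semiconcave} if $\vf-c|\cdot|^2$ is concave.

\begin{definition}[twisted B-sets]\label{twisted}
Let $1\leq k<d$, let $K\subset\R^k$ be a convex body, $\emptyset\ne C\subset\R^k$ a closed set and $\delta:=\dist(\cdot,C)$. A set $M\subset K\times\R^{d-k}$ is a \emph{twisted B-set over $K$} if $M_x=\{0\}$ for $x\in K\cap C$ and there are $c\geq 1$ and a $C^\infty$ mapping $L$ from a neighbourhood of $K\setminus C$ to $G(d-k,1)$ such that:
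\begin{enumerate}
\item[(B1)] $\|DL\|\leq c$ and $\|D^2L\|\leq c/\delta$ on $K\setminus C$;
\item[(B2)] whenever a continuous unit vector field $\nu$ spans $L$ on a convex set $U\subset K\setminus C$, we have
$$M_x=\{t\nu(x):\psi(x)\leq t\leq\vf(x)\},\quad x\in U,$$
where $\vf$ and $-\psi$ are continuous and $c$-semiconcave on $U$, and $-c\delta^2\leq\psi\leq\vf\leq c\delta^2$.
\end{enumerate}
We say that $M$ is \emph{pinched at the origin} if $0\in K\cap C$.
\end{definition}

\begin{theorem}\label{codim1}
Let $1\leq k<d$, let $A\subset\R^d$ have positive reach, $\dim A\leq k+1$ and $a\in T_k(A)$. Then there are a twisted B-set $M$ over a convex body $K\subset\R^k$, pinched at the origin, and a $C^{1,1}$-diffeomorphism $\Phi$ of $\R^d$ such that $\Phi(0)=a$ and $\Phi(M)$ is a neighbourhood of $a$ in $A$. Moreover:
\begin{enumerate}
\item[\rm(a)] if $k=1$ or $\Tan(A,a)$ is a linear space, we can have $\psi\leq0\leq\vf$;
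\item[\rm(b)] if $k=1$, we can in addition have $L$ locally constant.
\end{enumerate}
Conversely, every twisted B-set $M$ over a convex body in $\R^k$ is compact, has positive reach and satisfies $\dim M\leq k+1$. If it is pinched at the origin, then $0\in T_k(M)$.
\end{theorem}

For $k=1$ this gives Theorem~RZ (see Remark~\ref{recover}). Assertion (b) has no analogue for $k\geq2$, and the charts in (T2) cannot in general be chosen over whole components of $\INt K\setminus C$. Both facts follow from the example behind the next result. It also shows that the local bi-Lipschitz embeddability of two-dimensional sets into the plane \cite[Corollary~1.6]{RZ25} fails in every higher dimension.

\begin{proposition}\label{example}
For each $m\geq3$ there is a compact $m$-dimensional set $A\subset\R^{m+1}$ with positive reach such that $0\in T_{m-1}(A)$ and no neighbourhood of $0$ in $A$ is homeomorphic to a subset of $\R^m$.
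\end{proposition}

The introduction of \cite{Ly24} ends with three questions. The first was answered in \cite{RZ25}. The second asks for an infinitesimal characterization of manifolds with boundary, and the third for a topological description of three-dimensional germs. We answer these two.

\begin{corollary}\label{manifold}
A set $A$ with positive reach and $\dim A=m\geq1$ is a topological $m$-manifold with (possibly empty) boundary if and only if none of its tangent cones is a linear space of dimension less than $m$.
\end{corollary}

Given a compact set $B\subset\R^2$, an open set $\Omega\subset\R^2$ contained in $B$ and a continuous mapping $L:\Omega\to G(n,1)$, put
\begin{multline*}
X(B,\Omega,L):=(B\times\{0\})\\
\cup\{(x,y):x\in\Omega,\ y\in L(x),\ |y|\leq\dist(x,\R^2\setminus\Omega)^2\}.
\end{multline*}

\begin{theorem}\label{dim3}
Up to homeomorphism, the germs of sets with positive reach of dimension at most $3$ are exactly the germs of the sets $X(B,\Omega,L)$ at points of $B\times\{0\}$, where $B\subset\R^2$ has positive reach, $n\geq1$, and $L$ is locally $c$-Lipschitz for some constant $c$.
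\end{theorem}

The planar sets $B$ are known explicitly from \cite{RZ17}. Two limitations should be stated. For $m\geq k+2$ our $C^{1,1}$ description is recursive, and we do not obtain a normal form given by one diffeomorphism as in Theorem~\ref{codim1}. Also, our theorems give complete lists of models but do not decide when two models are equivalent.

The main step of the proofs is to make a set \emph{exactly} convex in $j$ directions, so that the quadratic errors allowed by positive reach occur only in the other $d-j$ directions. Over a point with a nondegenerate fibre one more direction can then be gained, with constants independent of the size of the fibre.

Several ingredients are borrowed. Convexification by a quadratic shear, and the use of Whitney's extension theorem together with Lipschitz estimates for the spans of tangent cones, come from \cite{Ly24} and \cite{RZ25}. Lemma~\ref{flatten} is a uniform version of \cite[Theorem~4.1]{RZ25} and, like that result, rests on well-shaped simplices. The induction on the number of good directions is similar in spirit to that of \cite{Fef05}. For (a) we use Ilmanen's lemma, and for (b) Kato's transport equation \cite[II.4.2]{Ka}, which takes the place of the product-integrals of \cite{RZ25}. Surfaces lying in $A$, as in (a), are also constructed in \cite[Theorem~4.4]{RZ25} and \cite{PR26}.

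Section~2 collects known facts. Section~3 develops the partial convexity just mentioned, and Section~4 contains the proof of Theorem~\ref{main}. Theorem~\ref{codim1} and Proposition~\ref{example} are proved in Section~5, and Corollary~\ref{manifold} and Theorem~\ref{dim3} in Section~6.

\section{Preliminaries}

\subsection{Notation}
Open and closed balls are denoted by $B(x,r)$ and $\oB(x,r)$. A convex body is compact, convex and has nonempty interior. The cone dual to $\Tan(A,p)$ is $\Nor(A,p)$, and $\tau_A(p):=\spa\Tan(A,p)$. We identify a linear subspace with the orthogonal projection onto it. For subspaces of equal dimension, $\|U-W\|$ is the largest distance of a unit vector of $U$ from $W$. When $j$ is fixed, vectors in the kernel of $\pi_j$ are called \emph{vertical}. Continuity of set-valued mappings refers to the Hausdorff metric.

We write $X\lesssim Y$ if $X$ is at most a constant multiple of $Y$, and $X=O(Y)$ if $|X|\lesssim Y$. In lemmas, the constants depend only on the dimensions and on the constants in the hypotheses. When we work near the origin of a fixed set, they may depend on this set, but not on the points or on the small radius of the neighbourhood considered.

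We use the elementary fact that a continuous function on an open convex set is convex if, locally at each point, it has a supporting affine minorant.

\subsection{Extension and insertion of $C^{1,1}$ mappings}
The first fact is Whitney's theorem, see \cite[Chapter~VI, Theorem~4]{St}.

\begin{fact}\label{Wh}
Let $S\subset\R^l$, $\diam S\leq c$, and $f:S\to\R^n$. Let $J(p):\R^l\to\R^n$, $p\in S$, be linear mappings such that $\|J(p)\|\leq c$ and
$$\|J(p)-J(q)\|\leq c|p-q|,\qquad|f(q)-f(p)-J(p)(q-p)|\leq c|p-q|^2$$
for $p,q\in S$. Then $f$ has an extension $F:\R^l\to\R^n$ with $DF=J$ on $S$ such that $F$ and $DF$ are Lipschitz, with constants depending only on $c,l,n$.
\end{fact}

The second is Ilmanen's lemma, see \cite{Be10,FZ10}.

\begin{fact}\label{Ilm}
If $\psi\leq\vf$ are bounded functions on $\R^k$ and $\vf$, $-\psi$ are $c$-semiconcave, then $\psi\leq f\leq\vf$ for some $f$ whose derivative is Lipschitz with a constant depending only on $c$.
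\end{fact}

\begin{remark}\label{cutoff}
Let $e$ be a $C^{1,1}$ mapping of $\R^d$ into $\ker\pi_j$ with $e(0)=0$ and $De(0)=0$. Then $\id+e$ agrees near $0$ with a $2$-bi-Lipschitz chart over $\R^j$. Indeed, multiply $e$ by a cut-off function $\beta(p/r)$; the derivative of the product is $O(r)$.
\end{remark}

\subsection{Sets with positive reach}
For the following statements see \cite[4.8, 4.15, 4.18, 4.19]{Fed59}, \cite[Section~2.2]{Ly24} and \cite[Section~2.3]{RZ25}.

\begin{fact}\label{PR}
Let $\emptyset\ne A\subset\R^d$ be closed and $r>0$.
\begin{enumerate}
\item[\rm(i)] $\reach A\geq r$ if and only if $\dist(q-p,\Tan(A,p))\leq|q-p|^2/(2r)$ for all $p,q\in A$.
\item[\rm(ii)] $\reach A>0$ if and only if there is $c$ with $\dist(\frac{p+q}2,A)\leq c|p-q|^2$ for all $p,q\in A$.
\end{enumerate}
If $\reach A\geq r$, then also:
\begin{enumerate}
\item[\rm(iii)] $\Tan(A,p)$ is convex and lower semicontinuous in $p\in A$, and both the topological and the Hausdorff dimension of $A$ equal $\max_p\dim\Tan(A,p)$.
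\item[\rm(iv)] Any $p,q\in A$ with $|p-q|<r$ are joined in $A$ by a curve of length at most $2|p-q|$.
\item[\rm(v)] The reach of the image of $A$ under a $c$-chart has a positive lower bound depending only on $r$ and $c$. If $A$ is compact, its image under any $C^{1,1}$-diffeomorphism has positive reach.
\end{enumerate}
\end{fact}

\section{Sets which are convex over $\R^j$}

In this section $E\subset\R^d$ is compact and nonempty, $0\leq j\leq d$ and $c\geq1$. For given $p,q$ we write $p_t:=(1-t)p+tq$.

\begin{definition}
The set $E$ has property $N_j(c)$ if
$$\langle n,q-p\rangle\leq c\,|\pi_j^\perp n|\,|q-p|^2,\qquad p,q\in E,\ n\in\Nor(E,p).$$
It has property $M_j(c)$ if for all $p,q\in E$ and $t\in[0,1]$ there is $z\in E$ with
$$\pi_jz=\pi_jp_t\quad\text{and}\quad|z-p_t|\leq ct(1-t)|q-p|^2.$$
\end{definition}

Property $M_j(c)$ is inherited by nonempty sets $E|V$ with $V$ closed and convex, and it implies $M_i(c)$ for $i<j$. Property $N_j$ behaves well under charts. Let $\Phi$ be a $c'$-chart over $\R^j$, $n'\in\Nor(\Phi(E),\Phi(p))$ and $n:=D\Phi(p)^Tn'$. Then $n\in\Nor(E,p)$, and both $|\pi_j^\perp n|$ and $|\pi_j(n-n')|$ are at most $c'|\pi_j^\perp n'|$. The Taylor remainder of $\Phi$ is vertical, so
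\begin{equation}\label{transform}
\langle n',\Phi(q)-\Phi(p)\rangle\leq\langle n,q-p\rangle+c'|\pi_j^\perp n'|\,|q-p|^2.
\end{equation}
Hence, if $E$ has $N_j(c)$, then $\Phi(E)$ has $N_j(c'')$ with $c''=c''(c,c')$.

We produce normal vectors by penalization. For $v\in\R^d$ and $\lambda>0$ let $z_\lambda$ minimize $\lambda|\pi_j(v-z)|^2+|\pi_j^\perp(v-z)|^2$ over $z\in E$. Then
\begin{equation}\label{penal}
n_\lambda:=\bigl(\lambda\pi_j(v-z_\lambda),\,\pi_j^\perp(v-z_\lambda)\bigr)\in\Nor(E,z_\lambda).
\end{equation}

\begin{lemma}\label{NM}
If $E$ has $N_j(c)$ and $c\diam E\leq\frac12$, then $E$ has $M_j(2c)$. If $0\in E$ and the inequality in $N_j(c)$ is assumed only for normals at points of $E|B(0,3\rho)$, the conclusion still holds for $E|\oB(0,\rho)$.
\end{lemma}

\begin{proof}
Use \eqref{penal} with $v=p_t$. Test $N_j(c)$ at $z_\lambda$ with the points $p$ and $q$, and add the two inequalities with weights $1-t$ and $t$. This gives
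\begin{multline*}
\lambda|\pi_j(v-z_\lambda)|^2+|\pi_j^\perp(v-z_\lambda)|^2\\
\leq c|\pi_j^\perp(v-z_\lambda)|\bigl(t(1-t)|q-p|^2+|v-z_\lambda|^2\bigr).
\end{multline*}
Let $z$ be a cluster point of $z_\lambda$ as $\lambda\to\infty$. Then $\pi_jz=\pi_jv$ and $|v-z|\leq ct(1-t)|q-p|^2+c|v-z|^2$. The last term is at most $|v-z|/2$, which proves the first assertion. In the second situation, comparison of $z_\lambda$ with $0$ yields $\limsup|\pi_j(v-z_\lambda)|\leq\rho$. So $|\pi_jz_\lambda|<3\rho$ for large $\lambda$, and the same proof applies.
\end{proof}

\begin{lemma}\label{M}
Let $E$ have $M_j(c)$ and put $K:=\pi_j(E)$.
\begin{enumerate}
\item[\rm(i)] $K$ is convex, $E$ has $N_j(c)$, and $\reach E\geq1/(2c)$.
\end{enumerate}
Assume further that $x\in\INt K$.
\begin{enumerate}
\item[\rm(ii)] $E|\INt K$ is dense in $E$, all tangent cones of $E$ have dimension at least $j$, and the fibres of $E$ vary continuously over $\INt K$.
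\item[\rm(iii)] For each $y\in\R^{d-j}$ there are a point $y_0\in E_x$ nearest to $y$ and a vector $\xi\in\R^j$ with $(\xi,y-y_0)\in\Nor(E,(x,y_0))$.
\item[\rm(iv)] Let $p=(x,y)\in E$ and $c\diam E<1$. Then $\pi_j(\Tan(E,p))=\R^j$ and $\dim\Tan(E,p)\geq j+\dim\Tan(E_x,y)$. The fibre $E_x$ is a singleton if and only if $p\in T_j(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Letting $t\to0$ in $M_j(c)$, we find for all $p,q\in E$ a vertical vector $e$ with
\begin{equation}\label{tangent}
q-p+e\in\Tan(E,p),\qquad|e|\leq c|q-p|^2.
\end{equation}
Moreover, if $x_1,x_2\in K$ and $x'=(1-t)x_1+tx_2$ with $t\in[0,1]$, then
\begin{equation}\label{fibres}
\dist(y,E_{x'})\leq t\bigl(\diam E+c(\diam E)^2\bigr),\qquad y\in E_{x_1}.
\end{equation}
These two observations and Fact~\ref{PR}(i) give (i) and (ii).

For (iii) use \eqref{penal} with $v=(x,y)$. By minimality, each cluster point of $z_\lambda$ has the form $(x,y_0)$ with $y_0\in E_x$ nearest to $y$. Choose $\rho>0$ with $\oB(x,2\rho)\subset K$ and put $\xi_\lambda:=\pi_jn_\lambda$. Testing $N_j(c)$ with a point over $\pi_jz_\lambda+\rho\xi_\lambda/|\xi_\lambda|$ shows that $\xi_\lambda$ stays bounded. Along a subsequence, $n_\lambda$ therefore tends to a vector $(\xi,y-y_0)$ which satisfies the inequality of $N_j(c)$ at $(x,y_0)$, and hence is normal there.

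The first two claims of (iv) follow from \eqref{tangent}. If $E_x$ is not a singleton, \eqref{tangent} provides a nonzero vertical tangent vector, so $p\notin T_j(E)$. If $E_x$ is a singleton, then by (iii) every vector of $\R^{d-j}$ is the vertical part of a normal at $p$, so there is no nonzero vertical tangent vector. A convex cone with this property which projects onto $\R^j$ is the graph of a linear mapping.
\end{proof}

The next lemma shows that property $M_j$ is local in the base.

\begin{lemma}\label{locglob}
Let $\emptyset\ne U\subset\pi_j(E)$ be open and convex, with $8c\diam(E|U)\leq1$. Suppose that for each $x_0\in U$ one of the following holds:
\begin{enumerate}
\item[\rm(a)] $|y|\leq c|x-x_0|^2$ for all $(x,y)\in E$;
\item[\rm(b)] $E|V$ has $M_j(c)$ for some closed ball $V\subset U$ centred at $x_0$.
\end{enumerate}
Then the closure of $E|U$ has $M_j(4c)$.
\end{lemma}

\begin{proof}
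By compactness it suffices to consider $p,q\in E|U$. Write $p_t=(x_t,y_t)$ and put $f(t):=\dist(y_t,E_{x_t})$ and $h:=f+4cf^2$. These functions are continuous by (a) and Lemma~\ref{M}(ii), and $8cf\leq1$.

Fix $t\in(0,1)$ with $f(t)>0$. There are $z_0\in E$ and a vertical unit vector $\zeta$ with $p_t-z_0=f(t)\zeta$, and a vector $n$ with vertical part $\zeta$, such that $\langle n,z-z_0\rangle\leq c|z-z_0|^2$ for all $z\in E$ lying over a neighbourhood of $x_t$. In case (a) take $n=\zeta$; in case (b) use Lemma~\ref{M}(i),(iii).

For small $|s|$ choose $z\in E$ over $x_{t+s}$ with $|p_{t+s}-z|=f(t+s)$, and write $p_{t+s}-z=f(t)\zeta+e$. The vector $e=s(q-p)-(z-z_0)$ is vertical, so
$$\langle\zeta,e\rangle=\langle n,e\rangle\geq s\langle n,q-p\rangle-2cs^2|q-p|^2-2c|e|^2.$$
Put $\mu:=1+8cf(t)\in[1,2]$. Since $f(t+s)\geq f(t)+\langle\zeta,e\rangle$, we get
\begin{align*}
h(t+s)&\geq h(t)+\mu\langle\zeta,e\rangle+4c|e|^2\\
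&\geq h(t)+\mu s\langle n,q-p\rangle-4cs^2|q-p|^2.
\end{align*}
If $f(t)=0$, then trivially $h(t+s)\geq h(t)$. So the function $h(t)-4ct(1-t)|q-p|^2$ has a local supporting line at each point of $(0,1)$ and is convex. It vanishes at $0$ and $1$, whence $f(t)\leq h(t)\leq4ct(1-t)|q-p|^2$.
\end{proof}

\section{Local structure at an arbitrary point}

\subsection{Towers have positive reach}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Fix $c$ and $m$. We claim that there are constants $c_j$ with the following property: if $E$ is a $c$-tower of type $(j,m)$ with base $K$, and $\emptyset\ne U\subset K$ is open and convex with $\diam(E|U)\leq1/c_j$, then $\overline{E|U}$ has $M_j(c_j)$.

This is clear for $j=m$. Let $j<m$ and assume the claim for $j+1$. Points of $U\cap C$ satisfy condition (a) of Lemma~\ref{locglob}. For $x_0\in U\setminus C$ take $V$ and a chart $\Psi$ from (T2), and let $K'$ be the base of $E':=\Psi(E|V)$. Choose an open ball $V_1\subset U\cap V$ and a closed ball $V_2\subset V_1$, both centred at $x_0$, and put $U':=\INt K'\cap(V_1\times\R)$.

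If $c_j\geq c\,c_{j+1}$, the set $\overline{E'|U'}$ has $M_{j+1}(c_{j+1})$. By the density requirement in Definition~\ref{tower}, it coincides with $E'$ over $V_1$. So $E'|V_2$ has $M_j(c_{j+1})$, hence $N_j(c_{j+1})$. By \eqref{transform}, $E|V_2$ has $N_j(c')$ with $c'=c'(c,c_{j+1})\geq c$. If also $c_j\geq16c'$, then $E|V_2$ has $M_j(2c')$ by Lemma~\ref{NM}, and Lemma~\ref{locglob} proves the claim.

Now let $E$ be of type $(k,m)$ and pinched at the origin. By (T1), the claim applies to $U:=\INt K\cap B(0,\rho)$ for small $\rho$. Thus $F:=\overline{E|U}$ has positive reach, and it coincides with $E$ near $0$. By (T1) and Lemma~\ref{M}(ii), $0\in T_k(F)$.

Downward induction on $j$ shows that, in any tower of type $(j,m)$, the points $p$ with $\dim\tau_E(p)\leq m$ are dense: use (T1) over $C$ and (T2) over $\INt K\setminus C$. So $\dim F\leq m$ by Fact~\ref{PR}(iii). It remains to set $A:=\Phi(F)$ and to use Fact~\ref{PR}(v).
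\end{proof}

\subsection{The first $k$ directions}

\begin{definition}
A compact set $E\subset\R^k\times\R^{d-k}$ containing $0$ is \emph{prepared} if $\pi_k(E)$ is a convex body and there is $c\geq1$ such that $E$ has $M_k(c)$, $c\diam E<1$, $|y|\leq c|x|^2$ on $E$, and
\begin{equation}\label{S}
\langle n,q-p\rangle\leq\bigl(c|\pi_k^\perp n|-c^{-1}|\pi_kn|\bigr)|q-p|^2
\end{equation}
for all $q\in E$, all $p\in E$ close to $0$ and all $n\in\Nor(E,p)$.
\end{definition}

By \emph{shrinking} $E$ we mean replacing it with $E|\oB(0,\rho)$ for a small $\rho>0$.

\begin{remark}\label{prepared}
(a) A prepared set stays prepared after shrinking. By \eqref{transform}, the estimates preceding it and Lemma~\ref{NM}, it also stays prepared if we apply a chart $\Psi$ over $\R^k$ with $\Psi(0)=0$, $D\Psi(0)=\id$, and then shrink.

(b) If $E$ is prepared and $x\in\partial\pi_k(E)$ is close to $0$, then $E_x$ is a singleton. Indeed, apply \eqref{S} to two points over $x$ and to $n=(\xi,0)$, where $\xi\ne0$ is an outer normal of $\pi_k(E)$ at $x$.
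\end{remark}

\begin{lemma}\label{first}
Let $A$ have positive reach and $a\in T_k(A)$, $k\geq1$. Then some chart over $\R^0$ maps $a$ to $0$ and a neighbourhood of $a$ in $A$ onto a prepared set.
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $\tau_A(0)=\R^k$. Let $0<r<\reach A$. Choose $v\in\R^k$ such that $\Tan(A,0)$ contains the closed $k$-dimensional ball with centre $v$ and radius $2$. Then $\langle n,v\rangle\leq-2|\pi_kn|$ for $n\in\Nor(A,0)$.

By Remark~\ref{cutoff}, there is a $2$-bi-Lipschitz chart $\Phi$ with $\Phi(p)=p+|p|^2v/r$ on a ball $\oB(0,\rho_0)$. The set $\Phi(A)$ has positive reach and the same tangent cone at $0$ as $A$. By lower semicontinuity of tangent cones, limits of normals are normals. Hence, for $p\in A$ close to $0$,
$$\langle n,v\rangle\leq-2|\pi_kn|+\tfrac12|n|,\qquad n\in\Nor(\Phi(A),\Phi(p)).$$
For such $p$ and $n$, and for $q\in A\cap\oB(0,\rho_0)$, Fact~\ref{PR}(i) gives
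\begin{align*}
\langle n,\Phi(q)-\Phi(p)\rangle&=\langle D\Phi(p)^Tn,q-p\rangle+r^{-1}\langle n,v\rangle|q-p|^2\\
&\leq r^{-1}\bigl(|n|+\langle n,v\rangle\bigr)|q-p|^2\\
&\leq r^{-1}\bigl(\tfrac32|\pi_k^\perp n|-\tfrac12|\pi_kn|\bigr)|q-p|^2.
\end{align*}
So $A_1:=\Phi(A\cap\oB(0,\rho_0))$ satisfies \eqref{S}, with a constant that does not change when $\rho_0$ is decreased. For small $\rho_0$, Fact~\ref{PR}(i) at the origin yields $|y|\lesssim|x|^2$ on $A_1$. By the second part of Lemma~\ref{NM}, $A_1|\oB(0,\rho)$ has property $M_k$ for all small $\rho$, with a fixed constant. Its projection to $\R^k$ is convex, contains $0$ and spans $\R^k$, so it is a convex body.
\end{proof}

\subsection{Flattening the pinching set}

The bases arising in the recursion can be very thin. To keep the constants uniform we carry along a larger set $H$.

\begin{definition}
Compact sets $E\subset H\subset\R^d$ form a \emph{$(j,c)$-pair} if $\reach H\geq1/c$, $E$ has $M_j(c)$, $K:=\pi_j(E)$ is a convex body, $E|\INt K=H|\INt K$, and
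\begin{enumerate}
\item[(F)] for each $p\in E$ and $0<r\leq\diam E$ there are $q_1,\dots,q_j\in H\cap\oB(p,cr)$ with $|\det(\pi_j(q_1-p),\dots,\pi_j(q_j-p))|\geq r^j/c$.
\end{enumerate}
\end{definition}

\begin{remark}\label{startpair}
If $H$ is prepared, then $(H|\oB(0,\rho),H)$ is a $(k,c)$-pair for all small $\rho$, with $c$ independent of $\rho$. To see (F), fix $b_1,\dots,b_k\in H$ with linearly independent projections and apply $M_k$ to $p$ and $b_i$ with $t=r$.
\end{remark}

\begin{lemma}\label{flatten}
For each $c$ there is $c'$ with the following property. Let $(E,H)$ be a $(j,c)$-pair with $\diam E\leq1/c'$, and let $C$ be the closure of $\pi_j(E\cap T_j(H))$. Then there is $g:\R^j\to\R^{d-j}$ such that $g$ and $Dg$ are $c'$-Lipschitz and
$$|y-g(x)|\leq c'|x-x_0|^2,\qquad(x,y)\in E,\ x_0\in C.$$
At each $p\in E\cap T_j(H)$ the graph of $g$ has tangent space $\tau_H(p)$.
\end{lemma}

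\begin{proof}
Put $T:=E\cap T_j(H)$; we may assume $T\ne\emptyset$. For $p,r,q_i$ as in (F), Cramer's rule shows that every affine mapping $\ell$ on $\R^j$ satisfies
\begin{equation}\label{cramer}
\|D\ell\|\lesssim r^{-1}\max_i|\ell(\pi_jq_i)-\ell(\pi_jp)|.
\end{equation}
Let $p\in T$ and let $n=(\xi,\zeta)$ be orthogonal to $\tau_H(p)$. By Fact~\ref{PR}(i), $|\langle\xi,\pi_j(q_i-p)\rangle|\lesssim|\zeta|r+|n|r^2$. Using \eqref{cramer} and letting $r\to0$, we get $|\xi|\lesssim|\zeta|$. Hence $p+\tau_H(p)$ is the graph of an affine mapping $\ell_p$ with $\|D\ell_p\|\lesssim1$, and Fact~\ref{PR}(i) gives
\begin{equation}\label{jet}
|y-\ell_p(x)|\lesssim|q-p|^2,\qquad q=(x,y)\in H.
\end{equation}
As $\diam E$ is small, it follows that $|q-p|\lesssim|\pi_j(q-p)|$ for $q\in E$.

Let $p\ne p'\in T$ and apply (F) at $p$ with $r=|p-p'|$. By \eqref{jet}, $|\ell_p-\ell_{p'}|\lesssim r^2$ at $\pi_jp$ and at all $\pi_jq_i$. By \eqref{cramer}, $\|D\ell_p-D\ell_{p'}\|\lesssim r$. Since $r\lesssim|\pi_j(p-p')|$, Fact~\ref{Wh} provides $g$ with Taylor polynomial $\ell_p$ at $\pi_jp$ for each $p\in T$. The required inequality follows from \eqref{jet} for $x_0\in\pi_j(T)$, and by continuity for $x_0\in C$.
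\end{proof}

\subsection{Gaining one more direction}

Fix an odd $C^\infty$ function $\chi:\R\to[-1,1]$ with $\chi=1$ on $[\frac12,\infty)$. In this subsection $s(p)$ denotes the $(j+1)$st coordinate of $p$.

\begin{lemma}\label{gain}
For all $c,R\geq1$ there is $c'$ with the following property. Let $0\leq j<d$ and $0<w\leq1/c'$. Let $E\subset\oB(0,Rw)$ have $N_j(c)$, and suppose that over each point of $\pi_j(E)$ there are a point of $E$ with $s\geq w$ and a point of $E$ with $s\leq-w$. Then there is a $2$-bi-Lipschitz $c'$-chart $\Phi$ over $\R^j$ with
$$\Phi(p)=p-8c\,\chi\bigl(s(p)/w\bigr)|p|^2e_{j+1},\qquad|p|\leq2Rw,$$
and $E':=\Phi(E)$ has $M_{j+1}(c')$. If $\pi_{j+1}(E')$ has at some point an outer normal with nonzero last coordinate, then the fibre of $E'$ over this point is a singleton.
\end{lemma}

\begin{proof}
Multiply the perturbation in the formula by $\beta(p/w)$, where $\beta$ is a fixed cut-off function equal to $1$ on $\oB(0,2R)$. Then $|\Phi-\id|\lesssim w^2$, $\|D\Phi-\id\|\lesssim w$ and $\|D^2\Phi\|\lesssim1$. For small $w$, $\Phi$ is therefore a chart as required, and $E'$ has $N_j(c_1)$ with $c_1\lesssim1$.

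Denote images under $\Phi$ by primes. Let $p,q\in E$ and
$$n=(\xi,\sigma,\zeta)\in\Nor(E',p')\subset\R^j\times\R\times\R^{d-j-1}.$$
If $|\sigma|\leq16R|\zeta|$, the inequality in $N_{j+1}(17Rc_1)$ follows from $N_j(c_1)$. We show that otherwise
\begin{equation}\label{strict}
\langle n,q'-p'\rangle\leq-|\sigma|\,|q'-p'|^2.
\end{equation}
By symmetry and homogeneity assume $\sigma=1$, so that $|\zeta|<1/(16R)$. Choose $b\in E$ with $\pi_jb=\pi_jq$ and $s(b)\geq w$. By $N_j(c_1)$, for small $w$,
\begin{align*}
\langle n,q'-p'\rangle&=\langle n,b'-p'\rangle+\langle n,q'-b'\rangle\\
&\leq O(w^2)+s(q)-w+2Rw|\zeta|\leq s(q)-\tfrac34w.
\end{align*}
The case $q=p$ shows that $s(p)\geq\frac34w$. If $s(q)\leq w/2$, the right-hand side is at most $-w/4$, and \eqref{strict} holds for small $w$. If $s(q)>w/2$, then
$$q'-p'=D\Phi(p)(q-p)-8c|q-p|^2e_{j+1}.$$
The vector $D\Phi(p)^Tn$ is normal to $E$ at $p$, and $|\pi_j^\perp D\Phi(p)^Tn|\leq4$. So $\langle n,q'-p'\rangle\leq(4c-8c)|q-p|^2$, and \eqref{strict} holds again.

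Thus $E'$ has $N_{j+1}(17Rc_1)$, and Lemma~\ref{NM} gives $M_{j+1}$. The last assertion follows from \eqref{strict} with $\zeta=0$.
\end{proof}

Call a tower \emph{strict} if, at every stage of the recursion, the tower in (T2) can be chosen so that its fibres over $\partial K'\cap(\INt V\times\R)$ are singletons, where $K'$ is its base.

\begin{proposition}\label{build}
For all $c$ and $1\leq j\leq m\leq d$ there is $c'$ with the following property. If $(E,H)$ is a $(j,c)$-pair with $\dim H\leq m$ and $\diam E\leq1/c'$, and $g$, $C$ are as in Lemma~\ref{flatten}, then $\Psi(x,y):=(x,y-g(x))$ maps $E$ onto a strict $c'$-tower of type $(j,m)$ with pinching set $C$.
\end{proposition}

\begin{proof}
We use downward induction on $j$. Density and (T1) follow from Lemmas~\ref{M}(ii) and~\ref{flatten}. Let $K:=\pi_j(E)$ and $x_0\in\INt K\setminus C$. Points of $E$ over $x_0$ do not belong to $T_j(E)$. By Lemma~\ref{M}, it follows that $j<m$ and that $4w:=\diam E_{x_0}>0$. In particular, $C=K$ if $j=m$.

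Conjugating by a translation of the base, we may assume $x_0=0$. After an isometry of $\R^{d-j}$, the points $\pm2we_{j+1}$ belong to $E$. Then $E_0\subset\oB(0,2\sqrt3\,w)$. By continuity of the fibres, Lemma~\ref{gain} applies with $R=4$ to $E|V$ for a small closed ball $V\subset\INt K$ centred at $0$. Put $E':=\Phi(E|V)$ and $H':=\Phi(H)$, and note that $\diam E'\leq16w\leq4\diam E$.

We check that $(E',H')$ is a $(j+1,c_1)$-pair with $c_1\lesssim1$. Over each point of $V$, the set $E'$ has a point with $s\geq w/2$ and a point with $s\leq-w/2$. So the convex set $K':=\pi_{j+1}(E')$ is a convex body. Since $H'|V=E'$, and in view of Fact~\ref{PR}(v), only (F) remains.

Let $p'=\Phi(p)\in E'$, $0<r\leq\diam E'$ and $r_0:=r/16\leq w$. Let $q_1',\dots,q_j'$ be the images of the points given by (F) for $p$ and $r_0$. Choose $b'\in E'$ with $\pi_jb'=\pi_jp'$ and $|s(b')-s(p')|\geq w/2$. Property $M_{j+1}$, applied to $p'$, $b'$ and $t=r_0/w$, gives $q_{j+1}'\in E'$ with
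$$\pi_jq'_{j+1}=\pi_jp',\qquad|s(q'_{j+1})-s(p')|\geq r_0/2,\qquad|q'_{j+1}-p'|\lesssim r.$$
The resulting determinant is block triangular, and its absolute value is at least $r_0^{j+1}/(2c)$. This proves (F).

By the induction hypothesis, a chart over $\R^{j+1}$ with a controlled constant maps $E'$ onto a strict tower of type $(j+1,m)$ with base $K'$. Composing the charts used, we obtain (T2) for $\Psi(E)$. Outer normals of $K'$ at points over $\INt V$ have nonzero last coordinate, so strictness follows from Lemma~\ref{gain}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{main}]
Combine Lemma~\ref{first}, Remark~\ref{startpair} and Proposition~\ref{build}, taking $\rho$ small. Since $0\in T_k(H)$, we have $0\in C$ and $g(0)=0$.
\end{proof}

\begin{remark}\label{output}
For small $\rho$, the tower $E$ just constructed has further properties. It is strict. It is prepared, by Remark~\ref{prepared}(a), since $Dg(0)=0$. The set $E|\INt K$ corresponds to a relatively open subset of $A$. Finally, with $\delta:=\dist(\cdot,C)$,
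\begin{equation}\label{pinch}
|y|\leq c\,\delta(x)^2\ \text{ on }E,\qquad p\in T_k(E)\iff\pi_kp\in C\ \text{ for $p\in E$ near }0.
\end{equation}
\end{remark}

\section{Local structure when the gap is one}

\subsection{Two auxiliary results}

The first lemma is a uniform variant of estimates in \cite{Ly24} and \cite[Section~3]{RZ25}.

\begin{lemma}\label{lip}
Let $\reach A\geq r$, $\dim A\leq m$, $p\in A$, $0<\rho<r$ and $A\cap B(p,\rho)\subset T_m(A)$. Then $\tau_A$ is $(28/r)$-Lipschitz on $A\cap B(p,\rho/5)$.
\end{lemma}

\begin{proof}
Let $q$ be a point near which $A$ is an $m$-dimensional $C^1$ manifold, let $q'\in A$ be close to $q$, and put $t:=|q-q'|$. For each unit vector $v\in\tau_A(q)$ there is $z\in A\cap B(q,2t)$ such that $z-q$ projects to $tv$ in $\tau_A(q)$. By Fact~\ref{PR}(i), $|z-q-tv|\leq2t^2/r$, and the points $z$ and $q$ lie within $9t^2/(2r)$ and $t^2/(2r)$, respectively, of $q'+\tau_A(q')$. Hence $\|\tau_A(q)-\tau_A(q')\|\leq7t/r$.

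Near any point of $T_m(A)$ we have $A=\Phi(K)$ as in Theorem~L, and $\tau_A$ is continuous there. Images of short segments in $\INt K$ consist of points $q$ as above and are at most twice as long as their chords. So $\tau_A$ is locally $(14/r)$-Lipschitz on $T_m(A)$. By Fact~\ref{PR}(iv), two points of $A\cap B(p,\rho/5)$ are joined in $A\cap B(p,\rho)$ by a curve at most twice as long as their distance, and the lemma follows.
\end{proof}

\begin{lemma}\label{smooth}
Let $S\subset\R^k$, $r:S\to(0,1]$ and $P:S\to G(n,1)$. Suppose that for all $x,x'\in S$ with $|x-x'|\leq r(x)$,
$$\tfrac12r(x)\leq r(x')\leq2r(x),\qquad\|P(x)-P(x')\|\leq\min\{c\,r(x),\tfrac14\}.$$
Then there is a $C^\infty$ mapping $L$ from a neighbourhood of $S$ to $G(n,1)$ such that, on $S$,
$$\|L-P\|\leq\min\{2cr,\tfrac13\},\qquad\|DL\|\lesssim1,\qquad\|D^2L\|\lesssim1/r.$$
\end{lemma}

\begin{proof}
Take a maximal family of points $x_l\in S$ for which the balls $B(x_l,r_l/40)$, $r_l:=r(x_l)$, are disjoint. The balls $B(x_l,r_l/10)$ cover $S$. Each ball $B(x_l,r_l/4)$ meets boundedly many others of the same kind, all of comparable radii. So on a neighbourhood of $S$ there is a smooth partition of unity $(\theta_l)$ subordinate to the latter balls, with $\|D^i\theta_l\|\lesssim r_l^{-i}$ for $i=1,2$.

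Put $Q:=\sum\theta_lP(x_l)$. For $x\in S$ we have $\|Q(x)-P(x)\|\leq\min\{cr(x),\frac14\}$ and
$$D^iQ(x)=\sum D^i\theta_l(x)\bigl(P(x_l)-P(x)\bigr)=O\bigl(r(x)^{1-i}\bigr),\qquad i=1,2.$$
The symmetric operator $Q(x)$ has one eigenvalue $\geq\frac34$, and the others are $\leq\frac14$. Let $L$ be the eigenline of $Q$ for its largest eigenvalue. It is a smooth function of $Q$, with bounded derivatives on this range, and $\|L-P\|\leq\frac43\|Q-P\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{codim1}}

Call $x,x'\in K$ (and points lying over them) \emph{near} if $|x-x'|<\frac1{10}\max\{\delta(x),\delta(x')\}$, and \emph{far} otherwise. For a near pair, the segment $[x,x']$ misses $C$ and the values of $\delta$ on it are comparable. For a far pair, $\delta\leq11|x-x'|$ on $[x,x']$.

\smallskip
\emph{The converse part.} A twisted B-set $M$ is compact by (B2). Let $p=(x,y)$ and $q=(x',y')$ belong to $M$, and put $\bar x:=(x+x')/2$. If the pair is far, every point of $M$ over $\bar x$ is within $O(|x-x'|^2)$ of $(p+q)/2$.

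If the pair is near, choose $\nu$ on $[x,x']$ and write $y=t\nu(x)$, $y'=t'\nu(x')$, $\bar t:=(t+t')/2$. By (B1), the first two derivatives of $\nu$ are $O(1)$ and $O(1/\delta)$. Hence $|t-t'|\lesssim|p-q|$ and, as $|\bar t|\lesssim\delta(x)^2$,
\begin{align*}
\frac{y+y'}2-\bar t\nu(\bar x)&=\bar t\Bigl(\frac{\nu(x)+\nu(x')}2-\nu(\bar x)\Bigr)+\frac{(t-t')(\nu(x)-\nu(x'))}4\\
&=O(|p-q|^2).
\end{align*}
By semiconcavity, $\bar t$ is within $O(|x-x'|^2)$ of $[\psi(\bar x),\vf(\bar x)]$. So $\reach M>0$ by Fact~\ref{PR}(ii). The Hausdorff dimension of $M$ is clearly at most $k+1$. If $0\in K\cap C$, then $\Tan(M,0)=\Tan(K,0)\times\{0\}$.

\smallskip
For the direct part we start from the set $E$ of Remark~\ref{output}. Let $K_1:=K\cap\oB(0,\rho)$ with $\rho$ small; then $\delta\leq\rho$ on $K_1$. We write $\tau:=\tau_E$.

\smallskip
\emph{Step 1: the line field.} Let $p\in E$ lie over $x\in K_1\setminus C$, and write $\delta=\delta(x)$. By \eqref{pinch}, we have $E\cap B(p,\delta)\subset T_{k+1}(E)$ and $E|\oB(x,\delta/10)\subset B(p,\delta/5)$. So Lemma~\ref{lip} shows that
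\begin{equation}\label{taulip}
\tau\text{ is $O(1)$-Lipschitz on }E|\oB(x,\delta/10).
\end{equation}
If $q\in E$ lies over $x'\in K\cap B(x,\delta)$, then $(x'-x,0)$ is within $O(\delta^2)$ of $q-p$, hence of $\tau(p)$. The set $K\cap B(x,\delta)$ contains a ball of radius comparable with $\delta$. Therefore $\dist((v,0),\tau(p))\lesssim\delta|v|$ for all $v\in\R^k$.

Since $\delta$ is small, each $v\in\R^k$ has a lift $(v,y')\in\tau(p)$ with $|y'|\lesssim\delta|v|$. Consequently, the vertical vectors of $\tau(p)$ form a line $P(p)$, and
\begin{equation}\label{vertical}
\dist(y',P(p))\lesssim\delta|v|,\qquad(v,y')\in\tau(p).
\end{equation}
By \eqref{taulip} and \eqref{vertical}, $P$ oscillates by $O(\delta)$ on $E|\oB(x,\delta/10)$. Choose a point in each fibre and apply Lemma~\ref{smooth} with $S=K_1\setminus C$ and $r=\delta/10$. We get $L$ satisfying (B1) on $K_1\setminus C$ and $\|L(x)-P(p)\|\lesssim\delta(x)$ for all $p\in E$ over $x$.

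\smallskip
\emph{Step 2: straightening the fibres.} For $p=(x,y)\in E|K_1$ with $x\notin C$ put
$$e(p):=y-L(x)y,\qquad J(p):=De(p)\circ\tau(p),$$
where $De$ is the derivative of the smooth mapping given by the same formula. Over $C$ put $e=0$ and $J=0$. Where $|y|\lesssim\delta^2$, we have $|e|\lesssim\delta^2$, $\|De\|\lesssim1$ and $\|D^2e\|\lesssim1$. By \eqref{vertical} and the choice of $L$, also $\|J\|\lesssim\delta$.

For far pairs, the hypotheses of Fact~\ref{Wh} follow from $|e|\lesssim\delta^2$ and $\|J\|\lesssim\delta$. For a near pair $p,q$, \eqref{taulip} gives $\|J(p)-J(q)\|\lesssim|p-q|$. Moreover,
$$e(q)-e(p)-J(p)(q-p)=De(p)(\id-\tau(p))(q-p)+O(|q-p|^2),$$
which is $O(|q-p|^2)$ by Fact~\ref{PR}(i).

Thus $e$ has a $C^{1,1}$ extension $\tilde e$ with $\tilde e(0)=0$ and $D\tilde e(0)=0$. Apply $\id-(0,\tilde e)$ and shrink. By Remarks~\ref{cutoff} and~\ref{prepared}(a), we obtain a prepared set $M$ with $|y|\lesssim\delta(x)^2$ on $M$ and $M_x\subset L(x)$ for $x\notin C$. We denote its base again by $K$. The fibres of $M$ are segments or points, since $M_k$ with $t=\frac12$ excludes gaps. Near $0$ they vary continuously: over $\INt K$ by Lemma~\ref{M}(ii), and at points of $\partial K$ by Remark~\ref{prepared}(b) and compactness.

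\smallskip
\emph{Step 3: semiconcavity.} Let $x\in\INt K\setminus C$ be close to $0$, and describe the nearby fibres by $\nu,\psi,\vf$ as in (B2). Lemma~\ref{M}(iii), used with $y=(\vf(x)+1)\nu(x)$, gives a normal $n=(\xi,\nu(x))$ of $M$ at $p:=(x,\vf(x)\nu(x))$. For small $h\in\R^k$ put
$$q:=\bigl(x+h,\vf(x+h)\nu(x+h)\bigr),\qquad Y:=\vf(x+h)-\vf(x)+\langle\xi,h\rangle.$$
Since $\langle\nu(x+h),\nu(x)\rangle=1+O(|h|^2)$, we have $\langle n,q-p\rangle=Y+O(|h|^2)$.

Let $c$ be the constant in \eqref{S} for $M$. If $|\xi|\geq c^2$, then \eqref{S} gives $Y\lesssim|h|^2$. If $|\xi|<c^2$, then $|q-p|\lesssim|h|+|Y|$, and \eqref{S} gives $Y\lesssim|h|^2+Y^2$. As $Y\to0$ with $h$, we again get $Y\lesssim|h|^2$ for small $h$. The constant does not depend on $x$, so $\vf$ is locally semiconcave with a uniform constant. By continuity this extends to $\partial K$. The same applies to $-\psi$.

After a last shrinking, $M$ is a twisted B-set. We record that
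\begin{equation}\label{bdry}
M_x\text{ is a singleton for $x\in\partial K$ close to }0.
\end{equation}

\smallskip
\emph{Step 4: assertion {\rm(a)}.} Let $(\theta_l)$ be a Whitney partition of unity on $\R^k\setminus C$. Thus $\theta_l$ is supported in $B(x_l,\delta_l/2)$, where $\delta_l:=\delta(x_l)$, the supports have bounded overlap, and $\|D^i\theta_l\|\lesssim\delta_l^{-i}$ for $i=1,2$. Keep only the indices with $B(x_l,\delta_l)\subset K$. Since $0\in C$, and $k=1$ or $0\in\INt K$, the functions kept still sum to $1$ on $K\setminus C$ near $0$.

Choose $\nu_l,\psi_l,\vf_l$ on $B(x_l,\delta_l)$ as in (B2). The functions $\vf_l$ and $-\psi_l$ are uniformly semiconcave and $O(\delta_l^2)$, hence $O(\delta_l)$-Lipschitz on $B(x_l,\delta_l/2)$. It follows that $\theta_l\vf_l$ and $-\theta_l\psi_l$ are uniformly semiconcave on $\R^k$. Fact~\ref{Ilm} gives $f_l$ with $\theta_l\psi_l\leq f_l\leq\theta_l\vf_l$ and with $O(1)$-Lipschitz derivative. As $f_l$ vanishes off the support of $\theta_l$, we have $|f_l|\lesssim\delta_l^2$ and $\|Df_l\|\lesssim\delta_l$.

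By (B1), the mapping $f:=\sum f_l\nu_l$ is $C^{1,1}$ on $\R^k$, with $|f|\lesssim\delta^2$, and the functions $\langle f,\nu\rangle$ have uniformly bounded second derivatives. Since the fibres are convex, $f(x)\in M_x$ for $x\in K$ near $0$. Apply $(x,y)\mapsto(x,y-f(x))$ and shrink.

\smallskip
\emph{Step 5: assertion {\rm(b)}.} Let $k=1$. Put $\Gamma:=L'L-LL'$ on $K\setminus C$ and $\Gamma:=0$ on $K\cap C$. These operators are skew-symmetric and bounded, so the solution of $R'=\Gamma R$ (almost everywhere), $R(0)=\id$, is a Lipschitz family of orthogonal mappings. From $L^2=L$ we get $\Gamma L-L\Gamma=L'$. Hence $R^TLR$ is constant on each component of $K\setminus C$.

On $M$ put
$$e(x,y):=y-R(x)^Ty,\qquad J(x,y)(v,y'):=y'-R(x)^Ty'-vR'(x)^Ty,$$
the last term being $0$ over $C$. The hypotheses of Fact~\ref{Wh} hold for near pairs because $\|R''\|\lesssim1/\delta$ and $|y|\lesssim\delta^2$. They hold for far pairs because $R$ is Lipschitz and both vertical coordinates are $O(|x-x'|^2)$. As in Step~2, a chart agrees on $M$ near $0$ with $(x,y)\mapsto(x,R(x)^Ty)$. It keeps $\psi$ and $\vf$ and makes the line field locally constant. \qed

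\begin{remark}\label{recover}
Let $k=1$ and let $M$ satisfy (a) and (b). Choose $\nu$ on each component of $K\setminus C$ and extend $\vf,\psi$ by $0$ to $K\cap C$. Because of the bound $c\delta^2$, the functions $\vf$ and $-\psi$ are semiconcave on $K$, and they are Lipschitz after shrinking. So, up to a reflection of the first axis, $M$ is a multirotated B-set, as in Theorem~RZ.
\end{remark}

\subsection{The twist cannot be removed}

If $K\subset\R^2$ is a convex body and $L$ is smooth and satisfies (B1) with $C=\R^2\setminus\Omega$, then $X(K,\Omega,L)$ is a twisted B-set. Indeed, $\delta^2$ is $1$-semiconcave.

\begin{proof}[Proof of Proposition~\ref{example}]
In the interior of $K:=[-1,1]^2$ choose disjoint closed discs $D_i$ which miss $0$ and converge to $\{0\}$. In $\INt D_i$ choose a smooth Jordan curve $\gamma_i$ of length $l_i\geq1$. For $x$ near $\gamma_i$ let $\sigma(x)\in\R/l_i\mathbb Z$ be the arclength parameter of the nearest point of $\gamma_i$, and put
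$$L(x):=\spa\bigl\{\bigl(\cos(\pi\sigma(x)/l_i),\,\sin(\pi\sigma(x)/l_i)\bigr)\bigr\}\in G(2,1).$$
Let $\Omega_i\subset D_i$ be a tubular neighbourhood of $\gamma_i$ so thin that $\|D\sigma\|\leq2$ and $\dist(\cdot,\partial\Omega_i)\|D^2L\|\leq1$ on it. Then (B1) holds for $\Omega:=\bigcup\Omega_i$. So
$$A:=X(K,\Omega,L)\times[-1,1]^{m-3}\subset\R^{m+1}$$
is, after a permutation of coordinates, a twisted B-set with $k=m-1$, pinched at the origin.

The line bundle $L$ is nonorientable over each annulus $\Omega_i$. Hence every neighbourhood of $0$ in $A$ contains a nonorientable $m$-manifold without boundary. By invariance of domain, such a manifold does not embed into $\R^m$.
\end{proof}

\section{Topological consequences}

We use the following observation several times.

\begin{remark}\label{collapse}
Let $X\to B$ and $Y\to B$ be proper continuous surjections of metric spaces whose fibres outside an open set $\Omega\subset B$ are singletons. Then every fibre-preserving homeomorphism between the parts over $\Omega$ extends to a homeomorphism $X\to Y$. Indeed, a sequence whose projections tend to $b\notin\Omega$ converges to the only point over $b$. In particular, for given $B$ and $\Omega$, the space $X(B,\Omega,L)$ depends up to homeomorphism only on the isomorphism class of the line bundle $L$.
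\end{remark}

\subsection{Proof of Corollary~\ref{manifold}}

Suppose that $\Tan(A,a)$ is a linear space of dimension $k<m$. If $k=0$, then $a$ is isolated and $A$ is not an $m$-manifold. Otherwise take $E$ from Remark~\ref{output}; here $0\in\INt K$ and $E_0=\{0\}$. The metric projection $P_E$ is continuous near $E$, and $|P_E(x,0)-(x,0)|\leq c|x|^2$ on a small ball $V\subset\R^k$ about $0$. So the composition
$$(V,V\setminus\{0\})\xrightarrow{P_E}(E,E\setminus\{0\})\xrightarrow{\pi_k}(\R^k,\R^k\setminus\{0\})$$
is homotopic to the inclusion. Hence $H_k(A,A\setminus\{a\})\ne0$, which is impossible in an $m$-manifold with boundary.

Conversely, suppose that there is no such tangent cone. We claim the following: if $E$ is a strict tower of type $(j,m)$ with no such tangent cone over $\INt K$, then $E|\INt K\to\INt K$ is a trivial bundle whose fibre is a closed $(m-j)$-ball.

This is clear for $j=m$. If $j<m$, then $C\cap\INt K=\emptyset$, because by (T1) the tangent cone over a point of this set would be $\R^j$. Let $V$ be a ball from (T2), and let $E'$ be the corresponding tower, with base $K'$. Over $\INt V$, the body $K'$ is bounded by the graphs of continuous functions $\alpha<\beta$. By the induction hypothesis, strictness and Remark~\ref{collapse}, $E'|\INt V$ is homeomorphic over $\INt V$ to
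$$\bigl\{(x,s,z)\in\INt V\times\R\times\R^{m-j-1}:|z|\leq\min\{s-\alpha(x),\beta(x)-s\}\bigr\}.$$
This is a trivial ball bundle. So $E|\INt K$ is a locally trivial ball bundle over a convex set, and the claim follows.

Now let $a\in A$. Then $a\in T_k(A)$ with $k\geq1$, and the claim applies to the tower of Remark~\ref{output}. By Remarks~\ref{prepared}(b) and~\ref{collapse}, an open neighbourhood of $a$ in $A$ is homeomorphic to a relatively open subset of
$$\{(x,z)\in K\times\R^{m-k}:|z|\leq\dist(x,\partial K)\},$$
which is a convex body in $\R^m$. \qed

\subsection{Proof of Theorem~\ref{dim3}}

\emph{All models occur.} Let $\delta:=\dist(\cdot,\R^2\setminus\Omega)$. Apply Lemma~\ref{smooth} with $S=\Omega$, $P=L$ and $r=\eta\delta$, where $\eta>0$ is small. Line fields at distance less than $1$ define isomorphic bundles, so by Remark~\ref{collapse} we may assume that $L$ is smooth and satisfies (B1).

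For a square $K\supset B$, the twisted B-set $M:=X(K,\Omega,L)$ has positive reach. Considering near and far pairs, we see that $x\mapsto M_x$ is Lipschitz. For $p,q\in M|B$, the midpoint $(p+q)/2$ is within $O(|p-q|^2)$ of some $z\in M$. Since $\reach B>0$, the point $\pi_2z$ is within $O(|p-q|^2)$ of $B$, and hence $z$ is within $O(|p-q|^2)$ of $M|B$. By Fact~\ref{PR}(ii), $X(B,\Omega,L)=M|B$ has positive reach.

\smallskip
\emph{All germs are models.} Let $\dim A\leq3$ and $a\in T_k(A)$; we may assume $d\geq3$. If $k=0$, take for $B$ a point. If $k=3$, the germ is that of $\R^3$ or of a half-space by Theorem~L. Both are obtained with $B$ a disc, $\Omega=\INt B$ and $n=1$.

If $k=2$, take the twisted B-set $M$ satisfying \eqref{bdry}. Put $B:=K$ and let $\Omega$ be the set of $x\in\INt K$ for which $M_x$ is not a point. Translate and rescale the segments $M_x$ within $L(x)$, and use Remark~\ref{collapse} over a neighbourhood of $0$.

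It remains to treat $k=1$. Take $E\subset\R\times\R^{d-1}$ from Remark~\ref{output}, write its points as $(t,y)$, and put $I:=K\cap[-\rho,\rho]$ with $\rho$ small. The mapping $t\mapsto E_t$ is Lipschitz on $I$. This follows from \eqref{fibres}, except when $0$ is an endpoint of $K$ and we move towards it; then use $M_1$ with $q=0$ and $|y|\leq ct^2$. So $w(t):=\diam E_t$ is Lipschitz. By \eqref{pinch} and Lemma~\ref{M}(iv), we have $w\lesssim\delta^2$, and $w(t)>0$ and $\dim E_t\leq2$ for $t\in I\setminus C$.

\smallskip
\emph{Step 1: a second coordinate.} Divide each component of $I\setminus C$ by points $t_i$ into intervals of a fixed small length in the metric $dt/w(t)$. Let $u_i$ be the direction of a diameter of $E_{t_i}$, with signs such that $\langle u_i,u_{i+1}\rangle\geq0$. Interpolate along shortest arcs of the sphere. We obtain unit vectors $u(t)$, $t\in I\setminus C$, such that $|u'|\lesssim1/w$ and the width of $E_t$ in the direction $u(t)$ is at least $w(t)/2$.

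Let $b(t)$ be the Steiner point of $\conv E_t$. The Steiner point of a compact convex set lies in its relative interior, commutes with similarities and is a Lipschitz function of the set (see \cite{Sch}). By compactness, there is $\kappa=\kappa(d)\in(0,1)$ such that $\langle y-b(t),u(t)\rangle$ takes on $E_t$ a value $\geq\kappa w(t)$ and a value $\leq-\kappa w(t)$. Put
$$s(t,y):=\langle y-b,u\rangle-8c\,\chi\Bigl(\frac{\langle y-b,u\rangle}{\kappa w}\Bigr)|y-b|^2,$$
where $b,u,w$ are evaluated at $t$, and put $s:=0$ over $C$. In the region $|y-b|\leq3w$, the function $s$ is locally $O(1)$-Lipschitz, and $\nabla_ys=u+O(w)$ is continuous.

Apply Lemma~\ref{gain} to $E_t\subset\R^{d-1}$, with $j=0$, $R=1/\kappa$ and $\kappa w$ in place of $w$. It shows that $s(t,\cdot)$ is the first coordinate of a chart which maps $E_t$ onto a set with property $M_1$, with uniform constants. Hence $s(t,E_t)$ is an interval $[\alpha(t),\beta(t)]$ with $\alpha<\beta$, and each endpoint is attained only once. Extended by $0$ to $I\cap C$, the functions $\alpha,\beta$ are Lipschitz and $O(w)$. The mapping $\Pi(t,y):=(t,s(t,y))$ sends $E|I$ continuously onto
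$$B_0:=\{(t,s):t\in I,\ \alpha(t)\leq s\leq\beta(t)\}.$$

\smallskip
\emph{Step 2: the fibres $F_x:=\Pi^{-1}(x)$.} They vary continuously with $x\in B_0$. At singleton fibres this follows from compactness. Elsewhere it follows from the continuity of $E_t$ and from \eqref{fibres} in the charts of Step~1.

By Lemma~\ref{M}(i),(iv), the fibres have dimension at most $1$ and reach bounded from below. Their diameter is $O(\rho^2)$, so they are connected. By Fact~\ref{PR}(i), each chord of $F_x$ makes a small angle with the tangent lines at its ends, and hence with every other chord. Thus $F_x$ is a point, or an arc which is a graph of small slope over the chord joining its endpoints.

Let $\Omega_0$ be the set of $x=(t,s)\in B_0$ with $|t|<\rho$ for which $F_x$ is an arc; it is open in $\R^2$. For $x\in\Omega_0$ let $\Lambda(x)$ be the line through $0$ parallel to this chord, and let $\sigma(x)\in F_x$ be the point over its midpoint. Both depend continuously on $x$. Projecting the arcs onto their chords and using Remark~\ref{collapse}, we see that the germs of $E$ and $X(B_0,\Omega_0,\Lambda)$ at $0$ are homeomorphic.

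Let $p=\sigma(x)$. By Lemma~\ref{M}(iv), used twice, $p\in T_3(E)$, and the linear mapping $(v,y')\mapsto(v,\langle\nabla_ys(p),y'\rangle)$ sends $\tau_E(p)$ onto $\R^2$. Its kernel is the tangent line of $F_x$ at $p$, which is close to $\Lambda(x)$. Therefore the bundle $\Lambda$ is isomorphic to the line field
$$P(x):={\textstyle\bigwedge^3}\tau_E(\sigma(x))\subset{\textstyle\bigwedge^3}\R^d,\qquad x\in\Omega_0.$$

\smallskip
\emph{Step 3: a Lipschitz line field.} For $x\in\Omega_0$ with first coordinate $t$, put
$$\Delta(x):=\dist(\sigma(x),E\setminus T_3(E))>0,\qquad\theta(x):=\min\{w(t),\Delta(x)\}.$$
We claim that, for small $\eta$ and $\rho$,
\begin{equation}\label{coarse}
|\sigma(x)-\sigma(x')|\leq\min\{2\theta(x),\tfrac1{10}\Delta(x)\}\quad\text{if }x'\in\Omega_0,\ |x-x'|\leq\eta\theta(x).
\end{equation}
Put $p:=\sigma(x)$ and choose $q\in E$ over $t$ with $|q-\sigma(x')|\lesssim|x-x'|$. Then $|p-q|\leq w$ and $|s(p)-s(q)|\lesssim|x-x'|$. If $\Delta\geq20w$, then $\theta=w$ and \eqref{coarse} follows.

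Suppose that $\Delta<20w$, and take $p_0\in E\setminus T_3(E)$ with $|p-p_0|=\Delta$. As $20w<\delta(t)$, \eqref{pinch} shows that $p_0\in T_2(E)$. By \eqref{tangent}, used with a point over a nonzero endpoint of $K$, the plane $\tau_E(p_0)$ contains a vector $(1,y')$ with $|y'|\lesssim1$. Let $\ell$ be the line of vertical vectors in this plane. For $q_1,q_2\in E$ over $t$, Fact~\ref{PR}(i) then gives
$$\dist(q_1-q_2,\ell)\lesssim|q_1-p_0|^2+|q_2-p_0|^2.$$
Apply this first to two points realizing the width of $E_t$ in the direction $u$. The right-hand side is $O(w^2)$, so a unit vector $e\in\ell$ satisfies $|\langle e,u\rangle|\geq\frac13$. Next apply it to $p$ and $q$. Using $\nabla_ys=u+O(w)$, we obtain
$$|p-q|\lesssim|s(p)-s(q)|+\Delta^2+w|p-q|.$$
The last term can be absorbed, and $\Delta^2\leq400w\theta$. Hence $|\sigma(x)-\sigma(x')|\lesssim(\eta+w)\theta$, which proves \eqref{coarse}.

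By \eqref{coarse} and Lemma~\ref{lip}, the hypotheses of Lemma~\ref{smooth} hold for $P$ and $r=\eta\theta$ on $\Omega_0$. We obtain a smooth line field $L_0$ on $\Omega_0$ which has bounded derivative and is isomorphic to $P$, hence to $\Lambda$.

\smallskip
\emph{Step 4: the base.} The set $B:=\{(t,s):t\in I,\ |s|\leq\delta(t)^2\}$ has positive reach by Theorem~\ref{codim1}. Define a homeomorphism $\Theta:B\to B_0$ as the identity over $C$, and elsewhere by
$$\Theta(t,s):=\Bigl(t,\ \frac{\alpha(t)+\beta(t)}2+\frac{\beta(t)-\alpha(t)}{2\delta(t)^2}\,s\Bigr).$$
Since $\alpha,\beta$ are Lipschitz and $O(\delta^2)$, the mapping $\Theta$ is locally $O(1)$-Lipschitz over $I\setminus C$. Thus $\Omega:=\Theta^{-1}(\Omega_0)$ and $L:=L_0\circ\Theta$ are as in the theorem, and the germ of $X(B,\Omega,L)$ at $0$ is homeomorphic to that of $A$ at $a$. \qed

\end{document}
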